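\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bd}{\partial}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
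\title{\bfseries The Duval--Reiner Conjecture:\\
The Order of the Largest Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a $q$-uniform family $F$, let $s_r(F)$ and $D_r(F)$ be the $r$-th
partial sums of its simplicial up-Laplacian spectrum and of its
conjugate vertex-degree sequence. The inequality $s_r(F)\le D_r(F)$,
conjectured by Duval and Reiner, is known for $q\le2$ and for $r\le4$.
Huang and, independently, Zhang, Song, and Fan disproved it with
families whose defect $s_r(F)-D_r(F)$ is about $2\cdot10^{-4}$.
We determine the largest possible defect, up to absolute constant
factors, in the whole remaining range:
\[
 \sup_F\bigl(s_r(F)-D_r(F)\bigr)=\Theta\bigl(r\min\{q,\log r\}\bigr)
 \qquad(q\ge3,\ r\ge5).
\]
In particular, the inequality fails for every such pair $(q,r)$.
We also prove that $s_r(F)\le\frac32D_r(F)$ for all $F$ and $r$, and
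that for no $q\ge3$ can the factor be lowered to $1+o(1)$ as
$r\to\infty$. The lower bounds come from a weighted family with two
apex vertices and a blow-up of its vertices. The upper bounds use a
decomposition into matrices of rank two, a resolvent comparison, and a
covering of adjacent facets by few cliques.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Throughout, $V$ is a finite linearly ordered set, $q\ge1$, and
$F\subseteq\binom Vq$ is a \emph{$q$-uniform family}. We call the
members of $F$ \emph{facets} and their $(q-1)$-subsets \emph{ridges}.
Two distinct $q$-sets are \emph{adjacent} if they have $q-1$ common
elements. The boundary matrix $B_F$ has one column
$\sum_j(-1)^je_{\sigma\setminus\{v_j\}}$ for each facet
$\sigma=\{v_0<\dots<v_{q-1}\}$. The up-Laplacian $L_F^+=B_FB_F\tp$ and
the Gram matrix $M_F=B_F\tp B_F$ share their positive eigenvalues,
which we list as $\lambda_1(F)\ge\lambda_2(F)\ge\cdots$ and continue
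with zeros. With $d_F(v)$ denoting the number of facets containing $v$,
put
\[
 s_r(F)=\sum_{i=1}^r\lambda_i(F),\qquad
 D_r(F)=\sum_{v\in V}\min\{d_F(v),r\},\qquad
 \Delta_r(F)=s_r(F)-D_r(F).
\]
Thus $D_r(F)$ is the sum of the first $r$ terms of the conjugate degree
sequence. We call $\Delta_r(F)$ the \emph{defect} at index $r$. It
vanishes for $r\ge|F|$, since both sums then equal $q|F|$.

For graphs, the inequality $\Delta_r(F)\le0$ was conjectured by Grone
and Merris \cite{GroneMerris1994} and proved by Bai \cite{Bai2011}.
Duval and Reiner showed that shifted families have defect zero at every
index, and they proposed the following extension of the graph
inequality \cite[Conjecture~1.2]{DuvalReiner2002}.

\begin{conjecture}\label{conj:duval-reiner}
Every uniform family $F$ satisfies $\Delta_r(F)\le0$ for all $r\ge1$.
\end{conjecture}

Their conjecture also asserted that, up to relabeling, only shifted
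families have defect zero at every index. That assertion has been proved
by Gupta \cite{Gupta2026}. The inequality is known for $r=1$
\cite{DuvalReiner2002} and for $q$-partite families \cite{Lew2025}.
Han, Lu, and Wang \cite{HanLuWang2026} proved it for $(q,r)=(3,2)$,
and Huang \cite{Huang2026} proved it for $r=2,3,4$ and every $q$.

Conjecture~\ref{conj:duval-reiner} is nevertheless false.
Huang \cite[Theorem~1.2]{Huang2026} showed that each $r\ge5$ has a
counterexample for some $q$, and each $q\ge3$ has one for some $r$; his
examples for this theorem have $r=q+2$. Independently, Zhang, Song, and
Fan \cite{ZhangSongFan2026} gave counterexamples with $r=5$ for every
$q\ge3$. All the defects computed for these counterexamples are equal to
the same number $d_*$, with $0.00018<d_*<0.0002$. In the other direction,
$s_r(F)$ has been bounded in terms of ridge degrees
\cite{Lew2025,ZhangSongFan2026}, but these bounds can exceed $D_r(F)$ by
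an arbitrary amount for fixed $q\ge3$ and $r$.

These results leave open how far the conjecture is from being true. Define
\[
 E(q,r)=\sup\{\Delta_r(F):F\text{ is a finite $q$-uniform family}\}.
\]
We have $E(q,r)=0$ for $q=1$ trivially, and for $q=2$ or $r\le4$ by the
theorems just cited. For the other pairs, we are not aware of an earlier
upper bound, or of a lower bound exceeding $d_*$. We first show that all
these pairs have counterexamples.

\begin{theorem}\label{thm:counterexamples}
For every $q\ge3$ and every $r\ge5$, there is a $q$-uniform family $F$
with $s_r(F)>D_r(F)$ and $\bigcap_{\sigma\in F}\sigma=\varnothing$.
\end{theorem}

Our main result gives the order of $E(q,r)$ uniformly in both parameters.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for all $q\ge3$ and
$r\ge5$,
\[
 c_0\,r\min\{q,\log_2r\}\le E(q,r)\le r\min\{q-1,\ 70\log_2(280r)\}.
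\]
The upper bound holds for all $q\ge1$ and $r\ge1$.
\end{theorem}

Thus the defect can grow linearly in $r$ already for $q=3$, and its
largest value over all uniformities has order $r\log r$. The conjecture
also fails by a constant factor, and by no more than a constant factor.

\begin{theorem}\label{thm:ratio}
Every uniform family satisfies $s_r(F)\le\frac32D_r(F)$ for all $r\ge1$.
There is an absolute constant $c_1>0$ such that, whenever $q\ge3$ and
$r\ge2^q$, some nonempty $q$-uniform family satisfies
$s_r(F)\ge(1+c_1)D_r(F)$.
\end{theorem}

We do not determine the best constants. The values of $c_0$ and $c_1$
given by the proofs are very small, and we do not claim that $70$ or
$\frac32$ is optimal.

Several ingredients come from earlier work. We follow
\cite{Huang2026} in separating a core of vertices, shifting the spectrum
by its size, and counting eigenvalues through Schur complements. The
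smallest family in Section~\ref{sec:counterexamples} is the
seven-vertex example of \cite{ZhangSongFan2026}, which is Huang's family
$\mathcal F_{16}$ with its core completed. Both papers also adjoin
facets along a ridge, and coning is used in
\cite{ZhangSongFan2026}. The halving argument in
Section~\ref{sec:logarithmic} is of the kind familiar from the
edge-isoperimetric inequality for the cube \cite{Hart1976}. Bounding a
factorization norm by orienting a graph is also a known device; see, for
example, \cite{BallaHambardzumyanTomon2025}. The proofs of
Theorems~\ref{thm:counterexamples}--\ref{thm:ratio} use only standard
linear algebra and need no machine computation.

Section~\ref{sec:preliminaries} introduces weights and expresses the
defect in terms of a core. Section~\ref{sec:counterexamples} proves
Theorem~\ref{thm:counterexamples} and obtains linear growth for $q=3$.
Section~\ref{sec:blow-ups} gives the general lower bound.
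Section~\ref{sec:rank-two} contains the estimates behind the constants
$q-1$ and $\frac32$. Section~\ref{sec:logarithmic} proves the
logarithmic estimate and concludes with the proofs of
Theorems~\ref{thm:main} and~\ref{thm:ratio}.

\section{Preliminaries and Core Reduction}\label{sec:preliminaries}
All matrices are real. A scalar in a matrix expression stands for that
multiple of the identity, and $A\preceq B$ means that $B-A$ is positive
semidefinite. For symmetric $A$, we write $A=A_+-A_-$ for its
decomposition into positive and negative parts. The numbers of positive
and zero eigenvalues are $n_+(A)$ and $n_0(A)$. We denote submatrices by
$A[I,J]$ and $A[I]=A[I,I]$, and the Schur complement of $A[I]$ by $A/I$.
For $A\succ0$, recall that $(A/I)^{-1}=A^{-1}[I^c]$.

\begin{lemma}\label{lem:standard}
On symmetric matrices, $n_+(A)$ and $\tr A_+$ are monotone under
$\preceq$, and $\tr A_+$ is subadditive. For $c\in\R$ and $x>0$,
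\begin{gather}
 \tr(A-c)_+=\int_c^\infty n_+(A-x)\,dx,\label{eq:layer}\\
 n_+\left(\begin{pmatrix}0&X\\X\tp&A\end{pmatrix}-x\right)
 =n_+\bigl(A+x^{-1}X\tp X-x\bigr).\label{eq:schur}
\end{gather}
\end{lemma}

\begin{proof}
The first assertions follow from the min--max principle and from
$\tr A_+=\max_\Pi\tr(\Pi A)$, where $\Pi$ ranges over orthogonal
projections; see \cite[Chapter~III]{Bhatia}. Identity~\eqref{eq:layer}
holds for each eigenvalue separately. For \eqref{eq:schur}, eliminate
the negative definite block $-x$.
\end{proof}

Give the vertices positive weights $w_v$, and put
$w(S)=\sum_{v\in S}w_v$. All weights equal one unless stated otherwise.
The exterior algebra $\bigwedge\R^V$ has the orthonormal basis
$e_\sigma$, $\sigma\subseteq V$, and $\R^F$ denotes the span of the
$e_\sigma$ with $\sigma\in F$. Let $\bd_S$ be contraction with
$\sum_{v\in S}\sqrt{w_v}\,e_v$. Its adjoint $\bd_S^*$ is exterior
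multiplication by this vector, and
\begin{equation}\label{eq:cartan}
 \bd_S^2=0,\qquad \bd_S\bd_S^*+\bd_S^*\bd_S=w(S).
\end{equation}
Put $\bd=\bd_V$, and let $M_{F,w}$ be the compression of $\bd^*\bd$ to
$\R^F$. For unit weights this is $M_F$. Reordering $V$ only changes the
signs of basis vectors, so we may choose any convenient order.

Fix a subset $Q\subseteq V$, called the \emph{core}. The vertices of
$O=V\setminus Q$ are \emph{outside vertices}. Set
\[
 m=w(Q),\qquad T=M_{F,w}-m,\qquad N=\sum_{\sigma\in F}w(\sigma\setminus Q).
\]
The diagonal entry of $T$ at $\sigma$ is
$w(\sigma\setminus Q)-w(Q\setminus\sigma)$. We may therefore define
\begin{equation}\label{eq:phi}
 \Phi_w(F,Q)=\tr T_+-N=\tr T_--\sum_{\sigma\in F}w(Q\setminus\sigma).
\end{equation}
This quantity is homogeneous of degree one in $w$. We omit the subscript
for unit weights.

\begin{lemma}\label{lem:core}
Let all weights equal one, and let $r\ge1$.
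\begin{enumerate}
\item For every core, $D_r(F)\le rm+N$. If
$n_+(T)\le r\le n_+(T)+n_0(T)$, then $\Delta_r(F)\ge\Phi(F,Q)$.
\item If $Q=\{v:d_F(v)\ge r\}$, then $D_r(F)=rm+N$, and
$\Delta_r(F)\le rc+\tr(T-c)_+-N$ for every $c\ge0$.
\item If $r\le|F|$, adding one new vertex to every facet increases both
$s_r(F)$ and $D_r(F)$ by $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N=\sum_{v\in O}d_F(v)$, which gives the statements about
$D_r(F)$ in (i) and (ii). The condition on $r$ in (i) implies
$s_r(F)=rm+\tr T_+$. For (ii), sum the inequalities
$\lambda_i\le m+c+(\lambda_i-m-c)_+$. In (iii), placing the new vertex
first replaces $M_F$ by $M_F+1$, and its degree is $|F|\ge r$.
\end{proof}

We refer to the operation in (iii) as \emph{coning}. It preserves $|F|$
and every positive defect, since $\Delta_r(F)>0$ implies $r<|F|$.

\section{Counterexamples}\label{sec:counterexamples}
Both constructions in this section lead to the same linear system. Let
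$K(x)\succ0$ depend continuously on $x>0$, let $H_1,H_2$ be sets of its
coordinates, and put $R=H_1\cap H_2$. For fixed $\beta>0$, let $\nu(x)$
be the dimension of the space of pairs
$(g_1,g_2)\in\R^{H_1}\times\R^{H_2}$ satisfying
\begin{equation}\label{eq:system}
 \begin{aligned}
 K(x)\bigl((x-\beta)g_1+\beta g_2\bigr)&=0\quad\text{on }H_1,\\
 K(x)\bigl(\beta g_1+(x-\beta)g_2\bigr)&=0\quad\text{on }H_2.
 \end{aligned}
\end{equation}
When $H_i=R\cup\{\rho_i\}$ with $\rho_i\notin R$ for $i=1,2$, put
\[
 S=K(x)[H_1\cup H_2]/R,\qquad
 \gamma(x)=\frac{|S_{12}|}{\sqrt{S_{11}S_{22}}}<1.
\]
Replacing the $2\times2$ matrix $S$ by its inverse does not change this
ratio. Hence $\gamma(x)$ can also be computed from the
$\{\rho_1,\rho_2\}$-block of $K(x)[H_1\cup H_2]^{-1}$. We shall use the
condition
\begin{equation}\label{eq:rising}
 \lim_{x\downarrow0}\gamma(x)=0,\qquad\gamma(\beta)>0,\qquad
 \gamma(\beta+\varepsilon)>\gamma(\beta-\varepsilon)
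 \quad(0<\varepsilon<\beta).
\end{equation}

\begin{lemma}\label{lem:system}
We always have $\nu(2\beta)\ge|R|$. If $H_1$ and $H_2$ are nested, then
$\nu(\beta)\ge|H_1\sd H_2|$. If $H_i=R\cup\{\rho_i\}$ as above and
\eqref{eq:rising} holds, then there are $0<x_-<\beta<x_+<2\beta$ with
$\nu(x_\pm)\ge1$ and $x_-+x_+>2\beta$.
\end{lemma}

\begin{proof}
For $x=2\beta$, take $g_1=-g_2\in\R^R$. If $x=\beta$ and
$H_1\subseteq H_2$, take $g_1=0$; the system then imposes $|H_1|$
conditions on $g_2$. The other inclusion is symmetric.

In the last case, let $z_i=e_{\rho_i}-K[R]^{-1}K[R,\rho_i]\in\R^{H_i}$.
Then $Kz_i$ vanishes on $R$ and has entry $S_{ji}$ at $\rho_j$. For
$g_i=t_iz_i$, the system becomes
\[
 (x-\beta)S_{11}t_1+\beta S_{12}t_2=0,\qquad
 \beta S_{12}t_1+(x-\beta)S_{22}t_2=0.
\]
It has a nonzero solution whenever $|x-\beta|=\beta\gamma(x)$. The first
two conditions in \eqref{eq:rising} and the intermediate value theorem
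give $\varepsilon\in(0,\beta)$ with
$\varepsilon=\beta\gamma(\beta-\varepsilon)$. The third gives
$\varepsilon<\beta\gamma(\beta+\varepsilon)$, whereas
$\beta>\beta\gamma(2\beta)$. Thus
$\varepsilon'=\beta\gamma(\beta+\varepsilon')$ for some
$\varepsilon'\in(\varepsilon,\beta)$. Take $x_-=\beta-\varepsilon$ and
$x_+=\beta+\varepsilon'$.
\end{proof}

\subsection{Two Outside Vertices}
Let $m\ge5$ and $Q=\{1,\dots,m\}$, and write $ij$ for $\{i,j\}$. Put
\begin{equation}\label{eq:star}
 R=\{1j:2\le j\le m-1\},\quad \rho_1=1m,\quad\rho_2=2m,\quad
 H_i=R\cup\{\rho_i\}.
\end{equation}
Let $\Gamma=M_{\binom Q2}$ and $K(x)=m+x-\Gamma$. By \eqref{eq:cartan},
$K(x)=x+\bd_Q\bd_Q^*\succ0$ on $\bigwedge^2\R^Q$.

\begin{lemma}\label{lem:star}
For these data, \eqref{eq:rising} holds with $\beta=1$.
\end{lemma}

\begin{proof}
Put $y=m+x$. The diagonal entries of $K$ equal $y-2$, and
\[
 K[R]=(y-1)I-\one\one\tp,\quad K[R,\rho_1]=-\one,\quad
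 K[R,\rho_2]=e_{12},\quad K_{\rho_1\rho_2}=-1.
\]
Since $K[R]^{-1}=(y-1)^{-1}\bigl(I+\one\one\tp/(x+1)\bigr)$, we obtain
\[
 S_{11}=\frac{x(y-1)}{x+1},\qquad S_{12}=-\frac{x}{x+1},\qquad
 S_{22}=y-2-\frac{x+2}{(y-1)(x+1)}.
\]
Therefore
\[
 \gamma(x)^{-2}=x^2+(2m-2)x+m^2-m-2+\frac{m(m-3)}x.
\]
This gives the first two conditions. For $0<\varepsilon<1$,
\[
 \gamma(1-\varepsilon)^{-2}-\gamma(1+\varepsilon)^{-2}
 =2m\varepsilon\left(\frac{m-3}{1-\varepsilon^2}-2\right)>0,
\]
because $m\ge5$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:counterexamples}}}]
Take $m=r$ in \eqref{eq:star}. With two new vertices $u_1,u_2$, let
\[
 F=\tbinom Q3\cup\{\{u_i\}\cup\rho:\rho\in H_i,\ i=1,2\}.
\]
For $x>0$ and $g_i\in\R^{H_i}$, put $\varphi=x^{-1}\bd_Q^*(g_1-g_2)$ and
$f=\varphi+e_{u_1}\wedge g_1-e_{u_2}\wedge g_2$. Then
\[
 \bd f=(\bd_Q\varphi+g_1-g_2)-e_{u_1}\wedge\bd_Qg_1+e_{u_2}\wedge\bd_Qg_2.
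\]
By \eqref{eq:cartan}, $\bd_Q^*\bd_Q\varphi=m\varphi$, so the core
component of $(M_F-m-x)f$ vanishes. Its $u_1$-component is the
restriction to $H_1$ of
\[
 \bd_Q\varphi+g_1-g_2+\Gamma g_1-(m+x)g_1
 =-x^{-1}K(x)\bigl((x-1)g_1+g_2\bigr).
\]
Likewise, its $u_2$-component is the restriction to $H_2$ of
$x^{-1}K(x)(g_1+(x-1)g_2)$. Thus $m+x$ is an eigenvalue of $M_F$ with
multiplicity at least $\nu(x)$, where $\beta=1$.
Lemmas~\ref{lem:system} and~\ref{lem:star} provide $m-2$ eigenvalues
$m+2$ and the eigenvalues $m+x_\pm$. Hence
\[
 s_r(F)\ge rm+2(m-2)+x_-+x_+>rm+2(m-1)=r|Q|+N.
\]

Now cone $q-3$ times and put the new vertices in $Q$. The inequality
$s_r(F)>r|Q|+N$ is preserved. Then add to $F$ all $q$-subsets of the
enlarged core. This leaves $N$ unchanged and, by interlacing, does not
decrease $s_r(F)$. Lemma~\ref{lem:core}(i) gives $\Delta_r(F)>0$. The
enlarged core has $r+q-3>q$ vertices, so no vertex lies in every facet.
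\end{proof}

\subsection{Two Core Vertices}
Now let $Q=\{u_1,u_2\}$, give both core vertices weight $\beta$, and let
the outside set $Z$ have arbitrary positive weights. Let $k\ge1$ and
$H_1,H_2\subseteq\binom Zk$. Suppose that $H_0\subseteq\binom Z{k-1}$
contains all ridges of $H_1\cup H_2$. We call
\[
 F=\{Q\cup\tau:\tau\in H_0\}\cup\{\{u_i\}\cup\tau:\tau\in H_i,\ i=1,2\}
\]
the \emph{two-apex family} of $(H_0,H_1,H_2)$. Define $\nu$ and $\gamma$
using $K(x)=x+\bd_Z^*\bd_Z$ on $\bigwedge^k\R^Z$.

\begin{lemma}\label{lem:two-apex}
For a two-apex family,
$\Phi_w(F,Q)\ge\sum_{x>0}x\nu(x)-\beta(|H_1|+|H_2|)$. In particular,
$\Phi_w(F,Q)\ge0$ if $H_1,H_2$ are nested, and $\Phi_w(F,Q)>0$ if
$H_i=R\cup\{\rho_i\}$ and \eqref{eq:rising} holds.
\end{lemma}

\begin{proof}
Write $f\in\R^F$ as
$e_{u_1}\wedge e_{u_2}\wedge\varphi+e_{u_1}\wedge g_1+e_{u_2}\wedge g_2$.
Then
\[
 \norm{\bd f}^2=\norm{\bd_Z\varphi}^2
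 +\|\sqrt\beta\varphi+\bd_Zg_1\|^2+\|\sqrt\beta\varphi-\bd_Zg_2\|^2
 +\beta\norm{g_1+g_2}^2.
\]
Subtracting $2\beta\norm f^2$, we find that the components of $Tf$ on
$H_0,H_1,H_2$ are the respective restrictions of
\begin{equation}\label{eq:apex-components}
 \begin{gathered}
 \bd_Z^*\bd_Z\varphi+\sqrt\beta\,\bd_Z(g_1-g_2),\\
 \sqrt\beta\,\bd_Z^*\varphi+\bd_Z^*\bd_Zg_1-\beta(g_1-g_2),\qquad
 -\sqrt\beta\,\bd_Z^*\varphi+\bd_Z^*\bd_Zg_2+\beta(g_1-g_2).
 \end{gathered}
\end{equation}
Choose $\varphi=-x^{-1}\sqrt\beta\,\bd_Z(g_1-g_2)$, which lies in
$\R^{H_0}$ and satisfies $\bd_Z\varphi=0$. The first component of
$(T+x)f$ then vanishes, and the other two are $x^{-1}$ times the left
sides of \eqref{eq:system}. Hence $-x$ is an eigenvalue of $T$ with
multiplicity at least $\nu(x)$. The second expression in \eqref{eq:phi}
gives the inequality, and Lemma~\ref{lem:system} gives its two
consequences.
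\end{proof}

\begin{lemma}\label{lem:linear}
There are absolute constants $c_2,C_2>0$ such that, for every $r\ge5$,
some $3$-uniform family satisfies $|F|\le C_2r$ and
$\Delta_r(F)\ge c_2r$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:counterexamples} covers the finitely many indices
$5\le r\le16$. Assume that $r\ge17$.

Take $m=5$ in \eqref{eq:star}, and let $J$ consist of the seven edges of
the complete graph on $\{1,\dots,5\}$ outside $\{12,13,14\}$. Since
$\Gamma^2=5\Gamma$, we have $(x+\Gamma)(5+x-\Gamma)=x(5+x)$. Thus
$(x+M_J)^{-1}$ is a positive multiple of $(5+x-\Gamma)/\{12,13,14\}$.
It follows that the function $\gamma$ associated with $x+M_J$ and the
sets $J\setminus\{\rho_2\}$, $J\setminus\{\rho_1\}$ is the function in
Lemma~\ref{lem:star}. Let $x_\pm$ be given by Lemma~\ref{lem:system},
with $\beta=1$, and put $\delta=x_-+x_+-2>0$.

Take $n=\lfloor r/17\rfloor$ vertex-disjoint copies of $J$. Let $H_1$
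and $H_2$ be the unions of the copies of $J\setminus\{\rho_2\}$ and
$J\setminus\{\rho_1\}$, respectively. Let $Z$ consist of the $5n$
vertices of these copies and $r+1$ further vertices, and put
$H_0=\binom Z1$. The two-apex family $F$, with unit weights, has
$17n+r+1\le2r+1$ facets. System~\eqref{eq:system} splits over the
copies, so $\nu(2)\ge5n$ and $\nu(x_\pm)\ge n$. Lemma~\ref{lem:two-apex}
gives
\[
 \Phi(F,Q)\ge n(10+x_-+x_+)-12n=n\delta.
\]

By \eqref{eq:apex-components}, $Tf=0$ when $g_1=g_2=0$ and $\varphi$ is
supported on the further vertices with coordinate sum zero. Hence
$n_0(T)\ge r$. Since $T$ also has a negative eigenvalue,
$n_+(T)\le17n\le r$. Lemma~\ref{lem:core}(i) now gives
$\Delta_r(F)\ge n\delta\ge r\delta/34$.
\end{proof}

\section{Blow-Ups and Large Defects}\label{sec:blow-ups}
To gain a further factor of order $q$, we realize large vertex weights
by blocks of unweighted vertices. The resulting Gram matrix is a direct
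sum of many weighted Gram matrices. We arrange that one type of summand
contributes a positive amount to $\Phi$, and that all types with a
negative contribution have much smaller multiplicity.

\subsection{A Weighted Family and Its Translates}
Let $Q_0=\{u_1,u_2\}$, $Z=\{1,\dots,5\}$, and $V_0=Q_0\cup Z$. Put
\[
 R=\{23,34,45\},\qquad\rho_1=12,\qquad\rho_2=35,\qquad H_i=R\cup\{\rho_i\}.
\]
Let $G_0$ be the two-apex family of $(\binom Z1,H_1,H_2)$. It is
important that $\rho_1$ and $\rho_2$ are disjoint.

\begin{lemma}\label{lem:seed}
There is a positive integer $\ell$ such that $\Phi_w(G_0,Q_0)>0$, where
$w$ equals $1/\ell$ on $Q_0$ and $1$ on $Z$.
\end{lemma}

\begin{proof}
Put $M=M_{H_1\cup H_2}$ and $P(x)=(x+M)^{-1}$. The kernel of $M$ is
spanned by the oriented triangle $345$, which contains $\rho_2$ but not
$\rho_1$. As $x\downarrow0$, therefore, $P_{\rho_1\rho_1}$ has a finite
positive limit, $P_{\rho_1\rho_2}$ is bounded, and
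$P_{\rho_2\rho_2}\to\infty$. Thus $\gamma(x)\to0$.

The edge $23$ is the only one meeting both $\rho_1$ and $\rho_2$, so
$P_{\rho_1\rho_2}=\pm x^{-3}+O(x^{-4})$ as $x\to\infty$. Hence
$\gamma^2$ is a nonzero rational function. Being nonnegative with limit
zero, it is positive and strictly increasing on some interval $(0,x_0)$.
Choose $\ell>2/x_0$. Then \eqref{eq:rising} holds with $\beta=1/\ell$,
and Lemma~\ref{lem:two-apex} applies.
\end{proof}

Fix these weights $w$. Write $\one_\xi\in\Z^{V_0}$ for the indicator
vector of $\xi\subseteq V_0$, and define
\begin{align*}
 Y_1&=\{\one_{\{u_i\}\cup\rho}:\rho\in H_i,\ i=1,2\},\\
 Y_0&=\{y-\one_{\{z\}}+\one_{\{u\}}:y\in Y_1,\ z\in Z,\ u\in Q_0\},
 \qquad Y=Y_0\cup Y_1.
\end{align*}
Every vector in $Y$ has coordinate sum three. For $j\in\Z^{V_0}$, put
\[
 G_j=\{\xi\subseteq V_0:j+\one_\xi\in Y\},\qquad d(j)=j(Z)-j(Q_0),
\]
where $j(S)=\sum_{i\in S}j_i$. Each $G_j$ is uniform, possibly of
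uniformity zero. Only finitely many $G_j$ are nonempty, and $j=0$ gives
the family $G_0$ defined above.

\begin{lemma}\label{lem:translates}
If $d(j)\ge0$, then $\Phi_w(G_j,Q_0)\ge0$.
\end{lemma}

\begin{proof}
Call $(|\xi\cap Z|,|Q_0\setminus\xi|)$ the type of $\xi$. Put
$k=2-j(Z)$ and $h=1+j(Q_0)$, so that $k+h=3-d(j)\le3$. A member of $G_j$
arising from $Y_1$ has type $(k,h)$, and a member arising from $Y_0$ has
type $(k-1,h-1)$. If $\xi$ arises from $Y_1$, the definition of $Y_0$
gives
\begin{equation}\label{eq:closure}
 (\xi\setminus\{z\})\cup\{u\}\in G_j
 \qquad(z\in\xi\cap Z,\ u\in Q_0\setminus\xi).
\end{equation}

Suppose that no member arises from $Y_1$, or that $kh=0$. Then all
members have one type, and that type has a zero entry. If they are all
contained in $Q_0$, then $T\preceq0$ by \eqref{eq:cartan} and $N=0$. If
they all contain $Q_0$, then $T\succeq0$ and
$\sum_\xi w(Q_0\setminus\xi)=0$. In both cases $\Phi_w=0$ by
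\eqref{eq:phi}.

We may now assume that some member arises from $Y_1$ and that $(k,h)$
is $(1,2)$, $(1,1)$, or $(2,1)$. In the first case, $G_j$ is $1$-uniform
and contains $\{u_1\},\{u_2\}$ by \eqref{eq:closure}. Its Gram matrix
has rank one and trace $w(Q_0)+N$, so $\Phi_w=0$.

If $h=1$, then \eqref{eq:closure} shows that $G_j$ is the two-apex
family of some $(H_0',H_1',H_2')$. By Lemma~\ref{lem:two-apex}, we may
assume that $H_1',H_2'$ are not nested. In particular, both are
nonempty. The vectors $(j_{u_1}+1,j_{u_2})$ and $(j_{u_1},j_{u_2}+1)$
then lie in $\{(1,0),(0,1)\}$, which forces $j_{u_1}=j_{u_2}=0$. Thus
$H_i'$ consists of the sets $\tau\subseteq Z$ for which $j+\one_\tau$ is
the indicator of an edge of $H_i$. Since these families are not nested,
both $\one_{\rho_1}-j$ and $\one_{\rho_2}-j$ are $0$--$1$ vectors. As
$\rho_1\cap\rho_2=\varnothing$, this gives $j_1=j_2=j_3=j_5=0$ and
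$j_4\le0$. Finally, $j(Z)=2-k\ge0$, so $j=0$. Lemma~\ref{lem:seed}
covers this case.
\end{proof}

\subsection{The Blow-Up}
Let $L\ge2$ be an integer and let $p$ be a positive multiple of $L$.
Choose disjoint sets $V_i$ of size $p_i$, $i\in V_0$, and integers
$k_i$, where
\[
 (p_i,k_i)=(p,\ p-p/L)\quad(i\in Q_0),\qquad
 (p_i,k_i)=(\ell p,\ \ell p/L)\quad(i\in Z).
\]
Thus $p_i=\ell p\,w_i$. On $V=\bigcup_iV_i$, with unit weights, define
\[
 F_p=\{\sigma\subseteq V:(|\sigma\cap V_i|-k_i)_{i\in V_0}\in Y\},
 \qquad Q=V_{u_1}\cup V_{u_2}.
\]
This family has uniformity $q_p=3+2p+(5\ell-2)p/L\ge|Q|+3$.

\begin{lemma}\label{lem:blow-up}
There are $L$, $p_0$, and $\eta>0$ such that $F_p\ne\varnothing$ and
$\Phi(F_p,Q)\ge\eta p|F_p|$ for every multiple $p\ge p_0$ of $L$.
\end{lemma}

\begin{proof}
Let $n_i=p_i^{-1/2}\sum_{v\in V_i}e_v$, and let $U_i$ be its orthogonal
complement in $\R^{V_i}$. For $j\in\Z^{V_0}$, let $\Omega_j$ be the
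exterior product of the spaces $\bigwedge^{k_i+j_i}U_i$, $i\in V_0$.
Its dimension is
\[
 \mu_j=\prod_{i\in V_0}\binom{p_i-1}{k_i+j_i}.
\]
Write $n_\xi=\bigwedge_{i\in\xi}n_i$. The algebra $\bigwedge\R^V$ is the
orthogonal sum of the spaces $n_\xi\wedge\Omega_j$. The span of the
$e_\sigma$ with $(|\sigma\cap V_i|-k_i)_i=y$ is the sum of those spaces
for which $j+\one_\xi=y$. Hence
\[
 \R^{F_p}=\bigoplus_j\bigoplus_{\xi\in G_j}n_\xi\wedge\Omega_j.
\]
The operator $\bd_{V_i}$ is $\sqrt{p_i}$ times contraction with $n_i$.
It annihilates $\Omega_j$ and so acts only on the factor $n_\xi$.
Consequently, $M_{F_p}$ is orthogonally similar to the direct sum of the
matrices $\ell pM_{G_j,w}$, with multiplicities $\mu_j$. The compression
of $\bd_O^*\bd_O$, whose trace is $N$, decomposes in the same way. Since
$|Q|=\ell p\,w(Q_0)$, we obtain
\[
 \Phi(F_p,Q)=\ell p\sum_j\mu_j\Phi_w(G_j,Q_0),\qquad
 |F_p|=\sum_j\mu_j|G_j|.
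\]

For fixed $L$ and $j$, taking ratios of consecutive binomial
coefficients gives $\mu_j/\mu_0\to(L-1)^{d(j)}$ as $p\to\infty$.
Therefore
\[
 \lim_{p\to\infty}\frac{\Phi(F_p,Q)}{\ell p|F_p|}
 =\frac{\sum_j(L-1)^{d(j)}\Phi_w(G_j,Q_0)}{\sum_j(L-1)^{d(j)}|G_j|}.
\]
By Lemma~\ref{lem:translates}, the numerator is at least
\[
 \Phi_w(G_0,Q_0)-\frac1{L-1}\sum_j|\Phi_w(G_j,Q_0)|.
\]
The sum is finite and independent of $L$. By Lemma~\ref{lem:seed}, the
limit is positive for a sufficiently large fixed $L$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are absolute constants $c_0,C_0>0$ such that, for all $q\ge3$ and
$r\ge5$, some $q$-uniform family satisfies $|F|\le C_0r$ and
$\Delta_r(F)\ge c_0r\min\{q,\log_2r\}$.
\end{lemma}

\begin{proof}
Put $s=\min\{q,\log_2r\}$ and $A=5\ell+2$. If $s<2A\max\{p_0,L\}$, cone
the family in Lemma~\ref{lem:linear} up to uniformity $q$.

Otherwise, let $p$ be the largest multiple of $L$ with $Ap\le s$. Then
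$p\ge s/(2A)\ge p_0$. The family $F_p$ has a ground set of size $Ap$, so
$q_p\le q$ and $|F_p|\le2^{Ap}\le r$. Take $\lfloor r/|F_p|\rfloor$
copies of $F_p$ with the same core $Q$ and disjoint outside sets. Since
$q_p\ge|Q|+3$, facets from different copies are not adjacent. The union
has between $r/2$ and $r$ facets, its matrix $T$ is block diagonal, and
its value of $\Phi$ is at least $\eta pr/2$.

Adjoining a facet made of $Q$ and $q_p-|Q|$ new vertices adds the
$1\times1$ block $q_p-|Q|>0$ to $T$ and leaves $\Phi$ unchanged. Repeat
this until $n_+(T)=r$. The resulting family has at most $2r$ facets.
By Lemma~\ref{lem:core}(i), its defect at index $r$ is at least
$\eta pr/2\ge\eta rs/(4A)$. Cone it up to uniformity $q$.
\end{proof}

\section{Rank-Two Estimates}\label{sec:rank-two}
From now on all weights equal one, and the vertices of $Q$ precede those
of $O$. Thus $e_\sigma=e_\alpha\wedge e_\tau$, where
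$\alpha=\sigma\cap Q$ and $\tau=\sigma\cap O$. We call $\alpha$ the
\emph{core part} of $\sigma$.

\begin{lemma}\label{lem:rank-two}
Let the vectors $\xi_i$ be orthonormal, let $v_i\perp\xi_i$ for each
$i$, and let $g_i>0$. Put
$P_i=g_i\xi_i\xi_i\tp+\sqrt{g_i}\,(\xi_iv_i\tp+v_i\xi_i\tp)$. For $c>0$,
\[
 \tr\Bigl(\sum_iP_i-c\Bigr)_+\le\sum_i\frac{g_i(g_i+\norm{v_i}^2)}{g_i+c}.
\]
\end{lemma}

\begin{proof}
We have $\sum_iP_i-c\preceq\sum_i(P_i-c\xi_i\xi_i\tp)$, so it suffices
to bound each summand. Drop the subscript and put $\kappa=\norm v^2$.
The nonzero eigenvalues of the summand are roots of
$\chi(\lambda)=\lambda(\lambda-g+c)-g\kappa$, and the smaller root is
nonpositive. Put $\delta=g(c-\kappa)/(g+c)$. Then
\[
 g-\delta=\frac{g(g+\kappa)}{g+c}>0,\qquad
 \chi(g-\delta)=(g-\delta)(c-\delta)-g\kappa=\delta^2\ge0.
\]
Hence the larger root is at most $g-\delta$.
\end{proof}

\begin{lemma}\label{lem:linear-upper}
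For $q\ge2$ and every core,
\[
 \tr\bigl(T-(q-1)\bigr)_+\le N,\qquad\tr(T-m/2)_+\le\tfrac32N.
\]
\end{lemma}

\begin{proof}
Write $B_F=B_Q+B_O$, where the summands are the restrictions of $\bd_Q$
and $\bd_O$ to $\R^F$. By \eqref{eq:cartan}, $B_QB_Q\tp\preceq m$. The
map $B_O$ preserves core parts. It therefore has a singular-value
decomposition $B_O=\sum_i\sqrt{g_i}\,\xi_iy_i\tp$, with $g_i>0$, in
which $\xi_i$ and $y_i$ are supported on sets with a single core part
$\alpha_i$. Here $\sum_ig_i=\tr B_O\tp B_O=N$, and $|\alpha_i|\le q-1$
because $B_Oy_i\ne0$.

Put $v_i=B_Qy_i$. Its support has core parts of size $|\alpha_i|-1$, so
$v_i\perp\xi_i$. Moreover,
\[
 \norm{v_i}^2=|\alpha_i|\le\min\{q-1,m\},\qquad
 \sum_iv_iv_i\tp\preceq B_QB_Q\tp\preceq m.
\]
With $P_i$ as in Lemma~\ref{lem:rank-two},
\[
 L_F^+-m=B_QB_Q\tp-m+\sum_iP_i\preceq\sum_iP_i.
\]
That lemma with $c=q-1$ proves the first inequality, since $L_F^+$ and
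$M_F$ have the same positive eigenvalues.

For the second inequality, use
\[
 L_F^+-\tfrac32m\preceq
 \sum_i\bigl(P_i-\tfrac38m\,\xi_i\xi_i\tp-\tfrac18v_iv_i\tp\bigr).
\]
Apart from zeros, a summand has the eigenvalues of
\[
 \begin{pmatrix}g-3m/8&\sqrt{g\kappa}\\\sqrt{g\kappa}&-\kappa/8\end{pmatrix},
 \qquad g=g_i,\quad\kappa=\norm{v_i}^2\le m.
\]
At most one of these is positive. It is at most $3g/2$, because
\[
 \Bigl(\frac g2+\frac{3m}8\Bigr)\Bigl(\frac{3g}2+\frac\kappa8\Bigr)-g\kappa
 \ge\Bigl(\frac g2+\frac{3\kappa}8\Bigr)\Bigl(\frac{3g}2+\frac\kappa8\Bigr)-g\kappa
 =\frac34\Bigl(g-\frac\kappa4\Bigr)^2.
\]
Summing over $i$ completes the proof.
\end{proof}

\section{Logarithmic Estimates}\label{sec:logarithmic}
We now replace $q-1$ in Lemma~\ref{lem:linear-upper} by a multiple of
the logarithm of the number of core parts. The estimate will contain a
negative term, which allows us to remove its dependence on that number.

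\subsection{A Covering by Cliques}
Let $\varnothing\ne\calA\subseteq\binom Qs$, and let $t$ be an integer
with $|\calA|<2^t$. The compression of $\bd_Q\bd_Q^*$ to $\R^\calA$ has
constant diagonal $a=m-s$; write it as $a+A$. The entries of $A$ are
$\pm1$ at adjacent pairs and zero elsewhere.

For $\pi\subseteq Q$ and $u\in Q$, let $\calA(\pi,u)$ consist of the
members of $\calA$ that agree with $\pi$ on all vertices preceding $u$.
Divide this class according to whether its members contain $u$, and call
the smaller side \emph{minor}. In a tie, the side omitting $u$ is minor.
We say that $u$ is \emph{light for $\pi$} if $\calA(\pi,u)$ is nonempty
and $\pi$ agrees at $u$ with the minor side. Each light vertex at least
halves the class, so
\begin{equation}\label{eq:light}
 \text{every $\pi\subseteq Q$ has at most $t$ light vertices.}
\end{equation}
For $|\pi|=s\pm1$, define the clique
\[
 \calL_\pi=\{\alpha\in\calA:\alpha=\pi\sd\{u\}
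 \text{ for some $u$ that is light for $\alpha$}\}.
\]
By \eqref{eq:light}, each $\alpha$ belongs to at most $t$ such cliques.
An adjacent pair in $\calA$ is \emph{exceptional} if it lies in none of
them.

\begin{lemma}\label{lem:cliques}
No pair lies in two of the cliques $\calL_\pi$. The exceptional pairs
can be oriented so that every outdegree is at most $t^2$. Moreover,
there is a matrix $K\succeq0$ with $-K\preceq A\preceq K$ and
$K_{\alpha\alpha}\le4t$ for every $\alpha\in\calA$.
\end{lemma}

\begin{proof}
Let $\alpha\sd\alpha'=\{u,v\}$ with $u<v$. The two sets agree before $u$
and differ at $u$, so $u$ is light for exactly one of them, say
$\alpha$. Only two cliques could contain the pair. They are indexed by
\[
 \pi=\alpha\sd\{u\}=\alpha'\sd\{v\},\qquad
 \pi'=\alpha\sd\{v\}=\alpha'\sd\{u\}.
\]
We have $\alpha\in\calL_\pi$ and $\alpha'\notin\calL_{\pi'}$. This
proves the first assertion.

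If the pair is exceptional, then $v$ is not light for $\alpha'$. The
sets $\pi$ and $\alpha'$ differ only at $v$, and
$\alpha'\in\calA(\pi,v)$. Hence $v$ is light for $\pi$. Orient the pair
from $\alpha$ to $\alpha'$. For fixed $\alpha$, \eqref{eq:light} leaves
at most $t$ choices of $u$ and then at most $t$ choices of $v$.

Let $z_\pi$ be the restriction to $\calL_\pi$ of $\bd_Qe_\pi$ when
$|\pi|=s+1$, and of $\bd_Q^*e_\pi$ when $|\pi|=s-1$. Put
$K^\pm=\sum_{|\pi|=s\pm1}z_\pi z_\pi\tp$, and let $D^\pm$ be the
diagonal part of $K^\pm$. Then $D^++D^-\preceq t$. By \eqref{eq:cartan},
the off-diagonal entries of $\bd_Q\bd_Q^*$ and $\bd_Q^*\bd_Q$ are
opposite. Therefore
\[
 A=(K^+-D^+)-(K^--D^-)+P+P\tp,
\]
where $P_{\alpha\alpha'}=A_{\alpha\alpha'}$ for an exceptional pair
oriented from $\alpha$ to $\alpha'$, and the other entries of $P$ are
zero. We have $(PP\tp)_{\alpha\alpha}\le t^2$ and
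$\pm(P+P\tp)\preceq t+PP\tp/t$. Thus
\[
 K=K^++K^-+D^++D^-+t+PP\tp/t
\]
has the required properties.
\end{proof}

\subsection{Two Consecutive Levels}
In this subsection, let
\[
 F_j=\{\sigma\in F:|\sigma\cap O|=j\},\qquad
 \calA_j=\{\sigma\cap Q:\sigma\in F_j\}.
\]
Fix $j\ge1$ with $F_j\ne\varnothing$ and an integer $t$ with
$|\calA_j|<2^t$. Use the preceding notation $a,A,K$ for $\calA=\calA_j$,
and put $c=35t$. Set
\[
 O_\alpha=\{\tau\subseteq O:\alpha\cup\tau\in F_j\},\qquad
 H_\tau=\{\alpha\in\calA:\alpha\cup\tau\in F_j\}.
\]
Let $b$ be the restriction of $\bd_O$ to $\R^{F_j}$, viewed as a map
into $\R^\calA\otimes\bigwedge^{j-1}\R^O$. Let $C$ be the compression of
$\bd_Q\bd_Q^*$ to $\R^{F_j}$. Then
\[
 G:=b\tp b=\bigoplus_{\alpha\in\calA}M_{O_\alpha},\qquad
 C=\bigoplus_\tau(a+A[H_\tau])\succeq0,\qquad\tr G=j|F_j|.
\]
Define $W=G(G+c)^{-1}$, and write $W=\bigoplus_\alpha W_\alpha$.

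\begin{lemma}\label{lem:resolvent}
There is a matrix $K_0\succeq0$ on $\R^{F_j}$ such that
$\tr(WK_0)\le9t\tr W$ and
\[
 (a+x)(C+x)^{-1}\preceq1+x^{-1}K_0\qquad(x\ge c).
\]
\end{lemma}

\begin{proof}
Put $\widetilde A=C-a$ and
\[
 \widetilde K=\bigoplus_\tau K[H_\tau],\qquad
 \Psi=\widetilde A(C+a+c)^{-1}\widetilde A,\qquad K_0=\widetilde K+\Psi.
\]
We have
\[
 (a+x)(C+x)^{-1}=1-\frac{\widetilde A}{a+x}
 +\frac{\widetilde A(C+x)^{-1}\widetilde A}{a+x}.
\]
Here $-\widetilde A\preceq\widetilde K$. Since $C\succeq0$ and $x\ge c$,
\[
 \frac{x}{a+x}(C+x)^{-1}\preceq(C+a+x)^{-1}\preceq(C+a+c)^{-1}.
\]
These inequalities prove the resolvent bound.

The matrix $W$ is block diagonal with respect to $\alpha$, and $K_0$ is
block diagonal with respect to $\tau$. Hence
\begin{equation}\label{eq:diagonal-trace}
 \tr(WK_0)=\sum_{\sigma\in F_j}W_{\sigma\sigma}(K_0)_{\sigma\sigma}.
\end{equation}
We have $\widetilde K_{\sigma\sigma}\le4t$, so it remains to estimate
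the diagonal of $\Psi$.

Fix $\sigma=\alpha\cup\tau$ and put $H=H_\tau$. Let $\varepsilon_\sigma$
count the members of $H$ forming an exceptional pair with $\alpha$.
Write $a+A[H]=DD\tp$, where $D$ consists of the rows of $\bd_Q$ indexed
by $H$. Let $\mathcal S$ consist of the sets $\alpha\cup\{u\}$ with
$u\notin\alpha$ light for $\alpha$. Then $|\mathcal S|\le\min\{t,a\}$.
Let $y$ be the restriction of $D\tp e_\alpha$ to $\mathcal S$, and write
\[
 A[H]e_\alpha=Dy+z.
\]
Since $D\tp(DD\tp+a+c)^{-1}D\preceq1$ and $\norm y^2=|\mathcal S|$,
\[
 \Psi_{\sigma\sigma}\le2|\mathcal S|+\frac{2\norm z^2}{a+c}.
\]
The vector $z$ has entry $-|\mathcal S|$ at $\alpha$. Its other nonzero
entries are $\pm1$, and they occur at the neighbours $\alpha'\in H$ with
$\alpha\cup\alpha'\notin\mathcal S$. Such a neighbour either forms an
exceptional pair with $\alpha$ or lies in
$\calL_{\alpha\setminus\{u\}}$ for some $u\in\alpha$ that is light for
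$\alpha$. There are at most $t-|\mathcal S|$ of these cliques, each with
at most $a$ members other than $\alpha$. Thus
\begin{equation}\label{eq:psi}
 \norm z^2\le|\mathcal S|^2+(t-|\mathcal S|)a+\varepsilon_\sigma
 \le ta+\varepsilon_\sigma,\qquad
 \Psi_{\sigma\sigma}\le4t+\frac{2\varepsilon_\sigma}c.
\end{equation}

For $\alpha,\alpha'\in\calA$, put $I=O_\alpha\cap O_{\alpha'}$. The
matrix $M_I$ is a principal submatrix of both $M_{O_\alpha}$ and
$M_{O_{\alpha'}}$. The function $\phi(g)=g/(g+c)$ is nonnegative,
increasing, and concave on $[0,\infty)$. Jensen's inequality, applied to
each vector of an orthonormal eigenbasis of $M_I$, gives the first
inequality below, and interlacing gives the second:
\[
 \tr W_{\alpha'}[I]\le\tr\phi(M_I)\le\tr\phi(M_{O_\alpha})=\tr W_\alpha.
\]
Also $\tr W_\alpha[I]\le\tr W_\alpha$. Summing over the exceptional
pairs, oriented as in Lemma~\ref{lem:cliques}, we get
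\[
 \sum_{\sigma\in F_j}W_{\sigma\sigma}\varepsilon_\sigma
 =\sum_{\alpha\to\alpha'}\bigl(\tr W_\alpha[O_\alpha\cap O_{\alpha'}]
 +\tr W_{\alpha'}[O_\alpha\cap O_{\alpha'}]\bigr)\le2t^2\tr W.
\]
Together with \eqref{eq:diagonal-trace} and \eqref{eq:psi}, this gives
$\tr(WK_0)\le(8t+4t^2/c)\tr W\le9t\tr W$.
\end{proof}

Let $X:\R^{F_j}\to\R^{F_{j-1}}$ be the compression of $\bd_Q^*\bd_O$.
On $\R^{F_{j-1}}\oplus\R^{F_j}$, define
\[
 T_j=\begin{pmatrix}0&X\\X\tp&G-C\end{pmatrix}.
\]

\begin{lemma}\label{lem:two-level}
We have $\tr(T_j-c)_+\le j|F_j|-\frac12|\calA_j|$.
\end{lemma}

\begin{proof}
On the target space of $b$, put $\widehat K=K\otimes I$ and
$\widehat W=bb\tp(bb\tp+c)^{-1}$. Then
\[
 X\tp X\preceq b\tp(a+A\otimes I)b\preceq b\tp(a+\widehat K)b.
\]
Define
\[
 K_1=2\widehat W\widehat K\widehat W,\qquad
 K_2=\frac2c\,b\tp(1-\widehat W)\widehat K(1-\widehat W)b.
\]
The inequality
$\widehat K\preceq2\widehat W\widehat K\widehat W
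+2(1-\widehat W)\widehat K(1-\widehat W)$ gives
\begin{equation}\label{eq:split}
 x^{-1}X\tp X\preceq x^{-1}b\tp(a+K_1)b+K_2\qquad(x\ge c).
\end{equation}
We have $\widehat W^2+c^{-1}(1-\widehat W)bb\tp(1-\widehat W)=\widehat W$.
The matrix $\widehat W$ is block diagonal with respect to $\alpha$, and
its blocks have traces $\tr W_\alpha$. Therefore
\begin{equation}\label{eq:errors}
 \tr K_1+\tr K_2=2\tr(\widehat K\widehat W)
 =2\sum_\alpha K_{\alpha\alpha}\tr W_\alpha\le8t\tr W.
\end{equation}

With $K_0$ from Lemma~\ref{lem:resolvent}, introduce
\[
 T'=\begin{pmatrix}0&(a+K_1)^{1/2}b\\b\tp(a+K_1)^{1/2}&G-C\end{pmatrix},
 \qquad
 T''=\begin{pmatrix}0&K_0^{1/2}b\tp\\bK_0^{1/2}&bb\tp\end{pmatrix}.
\]
By \eqref{eq:schur} and \eqref{eq:split},
$n_+(T_j-x)\le n_+(T'+(0\oplus K_2)-x)$ for $x\ge c$. Integration and
subadditivity give
\begin{equation}\label{eq:first-comparison}
 \tr(T_j-c)_+\le\tr(T'-c)_++\tr K_2.
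\end{equation}

Next, fix $x\ge c$ and put $Y=a+x+K_1\succ0$. By \eqref{eq:schur},
\[
 n_+(T'-x)=n_+\bigl(b\tp Yb-x(C+x)\bigr)
 =n_+\bigl(b(C+x)^{-1}b\tp-xY^{-1}\bigr).
\]
The second equality holds because both sides count the singular values
of $Y^{1/2}b(C+x)^{-1/2}$ greater than $\sqrt x$. Multiply the last
matrix by $a+x$. We have
\[
 x(a+x)Y^{-1}=x\Bigl(1+\frac{K_1}{a+x}\Bigr)^{-1}\succeq x-K_1,
\]
so Lemma~\ref{lem:resolvent} and \eqref{eq:schur} yield
\[
 n_+(T'-x)\le n_+\bigl(bb\tp+x^{-1}bK_0b\tp+K_1-x\bigr)
 =n_+\bigl(T''+(0\oplus K_1)-x\bigr).
\]
Integrating again gives
\begin{equation}\label{eq:second-comparison}
 \tr(T'-c)_+\le\tr(T''-c)_++\tr K_1.
\end{equation}

Take a singular-value decomposition
$b=\sum_i\sqrt{g_i}\,\xi_iy_i\tp$ with $g_i>0$. The matrix $T''$ has the
form in Lemma~\ref{lem:rank-two}, with the orthonormal vectors
$(0,\xi_i)$ and with $v_i=(K_0^{1/2}y_i,0)$. Hence
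\[
 \tr(T''-c)_+\le\sum_i\frac{g_i(g_i+\ip{y_i}{K_0y_i})}{g_i+c}
 =\tr G-c\tr W+\tr(WK_0).
\]
Combining this with Lemma~\ref{lem:resolvent} and
\eqref{eq:errors}--\eqref{eq:second-comparison}, we obtain
\[
 \tr(T_j-c)_+\le j|F_j|-(c-17t)\tr W=j|F_j|-18t\tr W.
\]
Each $M_{O_\alpha}$ has diagonal entries $j\ge1$, and so has an
eigenvalue at least one. Thus $\tr W\ge|\calA_j|/(35t+1)$. Since
$18t/(35t+1)\ge\frac12$, the lemma follows.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main}}}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, the case
$q=1$ is immediate, since $s_r(F)=|F|=D_r(F)$. Let $q\ge2$ and take
$Q=\{v:d_F(v)\ge r\}$. Lemmas~\ref{lem:core}(ii)
and~\ref{lem:linear-upper} give $\Delta_r(F)\le(q-1)r$.

Put $k=\sum_{j\ge1}|\calA_j|$. If $k=0$, then $T\preceq0$ and $N=0$, so
$\Delta_r(F)\le0$. Otherwise, choose the integer $t\ge1$ with
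$2^{t-1}\le k<2^t$, and put $c=35t$. By \eqref{eq:cartan}, $T$ is the
compression to $\R^F$ of
\[
 \bd_O^*\bd_O-\bd_Q\bd_Q^*+\bd_Q^*\bd_O+\bd_O^*\bd_Q.
\]
Thus $T$ is the sum of the matrices $T_j$, extended by zero, and a
negative semidefinite block on $\R^{F_0}$. Here $j\ge1$ ranges over the
nonempty levels. Each facet is a coordinate of at most two of the
matrices $T_j$. Therefore $T-2c\preceq\sum_j(T_j-c)$, where each
$T_j-c$ is extended by zero. Lemma~\ref{lem:two-level} gives
\[
 \tr(T-2c)_+\le\sum_{j\ge1}\bigl(j|F_j|-\tfrac12|\calA_j|\bigr)=N-\frac k2.
\]
By Lemma~\ref{lem:core}(ii), $\Delta_r(F)\le70tr-2^{t-2}$. Put
$z=t-\log_2(280r)$. Since $2^z\ge z$ for every real $z$, we have
$2^{t-2}=70r\,2^z\ge70rz$. Hence
\[
 \Delta_r(F)\le70r(t-z)=70r\log_2(280r).\qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:ratio}}}]
The case $q=1$ of the upper bound is again immediate. For $q\ge2$, take
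$Q=\{v:d_F(v)\ge r\}$ and $c=m/2$ in Lemma~\ref{lem:core}(ii).
Lemma~\ref{lem:linear-upper} gives
$\Delta_r(F)\le\frac12(rm+N)=\frac12D_r(F)$.

If $q\ge3$ and $r\ge2^q$, the family in Lemma~\ref{lem:lower} satisfies
$\Delta_r(F)\ge c_0qr$ and $D_r(F)\le q|F|\le C_0qr$. Thus we may take
$c_1=c_0/C_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai2011}
H.~Bai, The Grone--Merris conjecture,
\emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 4463--4474.

\bibitem{BallaHambardzumyanTomon2025}
I.~Balla, L.~Hambardzumyan, and I.~Tomon,
Factorization norms and an inverse theorem for MaxCut,
arXiv:2506.23989, 2025.

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169,
Springer, New York, 1997.

\bibitem{DuvalReiner2002}
A.~M. Duval and V.~Reiner,
Shifted simplicial complexes are Laplacian integral,
\emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4313--4344.

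\bibitem{GroneMerris1994}
R.~Grone and R.~Merris, The Laplacian spectrum of a graph II,
\emph{SIAM J. Discrete Math.} \textbf{7} (1994), 221--229.

\bibitem{Gupta2026}
V.~Gupta, Spectral bounds and shifted complexes: eigenvalues of the
up-Laplacian via face degrees, arXiv:2608.01694, 2026.

\bibitem{HanLuWang2026}
Y.~Han, L.~Lu, and J.~Wang, On the sum of the two largest eigenvalues of
the curl-curl operator on graphs, arXiv:2606.26512, 2026.

\bibitem{Hart1976}
S.~Hart, A note on the edges of the $n$-cube,
\emph{Discrete Math.} \textbf{14} (1976), 157--163.

\bibitem{Huang2026}
J.~Huang, The Duval--Reiner conjecture: counterexamples and partial-sum
inequalities, arXiv:2607.20051, 2026.

\bibitem{Lew2025}
A.~Lew, Sums of Laplacian eigenvalues and sums of degrees,
arXiv:2508.04209, 2025.

\bibitem{ZhangSongFan2026}
H.-Z. Zhang, Y.-M. Song, and Y.-Z. Fan, Degree majorization and
Laplacian eigenvalue sums for simplicial complexes,
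arXiv:2607.20910, 2026.

\end{thebibliography}
\end{document}
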